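# Echo state networks with i.i.d. Gaussian weights are universal and attain the optimal approximation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known approximation bounds for random echo state networks use specially structured reservoirs. We treat the standard ensemble, in which all recurrent, input and bias weights are independent Gaussians with fixed scales and only a linear readout is trained. In the contractive regime, we prove that this ensemble is almost surely universal in the uniform norm, for ReLU and for tanh. For ReLU we obtain rates for all Lipschitz fading-memory functionals. If the memory decays like $\lambda^t$ and the spectral radius is at most $\sqrt2\,\lambda$, the error with $N$ neurons and $d$ input channels is $\exp(-(1+o(1))\sqrt{(2/d)\log(1/\lambda)\log N})$. No $N$-dimensional linear space has a better constant in the exponent.

## 1. Introduction

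### The model

Let $Z=([-1,1]^d)^{\mathbb N}$. In $z=(z_0,z_1,\dots)\in Z$, the entry $z_t$ is the input $t$ steps in the past. Put $\tau z=(z_1,z_2,\dots)$. The state of an echo state network (ESN) is the bounded solution $x:Z\to\mathbb R^N$ of
$$x(z)=\sigma\big(Ax(\tau z)+A^{\rm in}z_0+\zeta\big),$$
and its output is $W\cdot x(z)$. The activation $\sigma$ is 1-Lipschitz with $\sigma(0)=0$. Throughout, **all weights are independent**, with
$$A_{ij}\sim\mathcal N(0,g^2/N),\qquad A^{\rm in}_{ij}\sim\mathcal N(0,\gamma^2),\qquad \zeta_i\sim\mathcal N(0,\beta^2).\tag{1}$$
The numbers $0<g<1/2$ and $\gamma,\beta>0$ are arbitrary and fixed. The limiting spectral radius of $A$ is $g$. The restriction $g<1/2$ gives the usual echo state condition $\|A\|<1$ with probability $1-e^{-cN}$. If $\|A\|\ge1$, set $x=0$.

Write $|\cdot|$ for the Euclidean norm. For a summable positive sequence $w$, call $f:Z\to\mathbb R$ *$w$-Lipschitz* if $|f(z)-f(z')|\le\sum_t w_t|z_t-z_t'|$.

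### Previous results

Gonon, Grigoryeva and Ortega [1, Theorem 2] consider $w$-Lipschitz functionals whose truncations have Fourier representations
$$f(z_0,\dots,z_T,0,\dots)=\int e^{i\omega\cdot(z_0,\dots,z_T)}\,\nu(d\omega),\tag{2}$$
where $\nu$ has an integrable density in a weighted $L^2$ space. Their ReLU reservoir is a deterministic shift register of length $T+1$ that feeds $N$ random features drawn from a ball of radius $R$. They bound the $L^2$ error by
$$\sqrt{C_{T,R}/N}+|\nu|(|\omega|>R)+\sqrt d\sum_{t>T}w_t ,\tag{3}$$
and deduce $L^2$ universality by tuning $T$ and $R$ to the target.

The closest other results are these.

- Li and Yang [2] obtain uniform approximation for general activations. Their recurrent matrix is built from a shift matrix $P$, and for ReLU it has the form $cGPG^\top$.
- Hart, Hook and Dawes [3] prove an approximation theorem for specially structured random ESNs driven by a dynamical system.
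- Gonon, Grigoryeva and Ortega [4] obtain dimension-free rates for recurrent Barron functionals, with a separate random-feature network as readout.
- For i.i.d. weights, Yang [5] identifies the infinite-width kernel. Dong et al. [6] prove a rate of convergence to it when the matrices are redrawn at every time step.
- Pan, Hutter and Bölcskei [7] determine the metric-entropy scaling of Lipschitz fading-memory classes. They attain it with recurrent networks designed for the target.

I know of no earlier approximation rate or uniform universality theorem for the ensemble (1) with a linear readout. Nor do I know of matching upper and lower bounds for any random ESN.

### New results

Put $\rho=g/\sqrt2$. For $\delta=(\delta_0,\dots,\delta_T)$ define
$$\operatorname{osc}_\delta f=\sup\{|f(z)-f(z')|:\ |z_t-z_t'|_\infty\le\delta_t\text{ for all }t<T\}.$$

**Theorem 1.** Let $\sigma$ be ReLU, $\rho<\lambda<1$ and $\eta>0$. There are $C$ and $N_0$, depending only on $d,g,\gamma,\beta,\lambda,\eta$, with the following property. Let $T\ge1$ and $0<\delta_0\le\dots\le\delta_T=1$, with $\delta_{t+1}\le\delta_t/\lambda$. Suppose $N\ge N_0$ and
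$$N\ \ge\ (\log N)^{CT}\,\delta_0^{-\eta T-C}\prod_{t<T}\delta_t^{-d}.\tag{4}$$
Then for every $f:Z\to[-1,1]$, with probability at least $1-e^{-\log^2N}$, there is $W$ with $|W|\le1$ and
$$\|W\cdot x-f\|_\infty\le2\operatorname{osc}_\delta f+\delta_0 .$$

The product in (4) is essentially the number of cells in a grid of resolution $\delta$. It appears to the first power, and this yields the optimal exponent. Define
$$\mathcal E_N(w)=\sup_f\ \mathbb E\inf_W\|W\cdot x-f\|_\infty,$$
where the supremum is over $w$-Lipschitz $f$ with $\|f\|_\infty\le1$.

**Corollary 2.** Let $\sigma$ be ReLU.

(a) If $w_t=\lambda^t$ with $\rho\le\lambda<1$, then
$$\mathcal E_N(w)=\exp\Big(-(1+o(1))\sqrt{\tfrac2d\log\tfrac1\lambda\,\log N}\Big).$$

(b) If $w_t=(1+t)^{-a}$ with $a>1$, then for large $N$
$$c(\log N)^{1-a}\le\mathcal E_N(w)\le C(\log N/\log\log N)^{1-a}.$$

Both lower bounds hold for every random or deterministic space of dimension at most $N$ in place of the span of the neurons.

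Thus in case (a), no reservoir design with a linear readout improves the exponent. No Fourier assumption is needed, and one distribution is optimal for all $\lambda\ge\rho$ at once.

The bound (3) also holds for the ensemble (1), up to a logarithmic factor. It holds in the uniform norm, without the weighted $L^2$ assumption, and with a reservoir that does not depend on $T$ or $R$.

**Theorem 3.** Let $\sigma$ be ReLU. Let $f$ be $w$-Lipschitz and satisfy (2) with a finite complex measure $\nu$. For $R>0$ and $N\ge N_0(T,R,d,g,\gamma,\beta)$, with probability at least $1-e^{-\log^2N}$, some $W$ satisfies
$$\|W\cdot x-f\|_\infty\le\|\nu\|\frac{(\log N)^C}{\sqrt N}+|\nu|(|\omega|>R)+\sqrt d\sum_{t>T}w_t .$$
Here $C$ is an absolute constant.

**Theorem 4.** Let $\sigma$ be ReLU, or be bounded, nondecreasing and nonconstant, such as tanh. Draw one network (1) for each $N$. Almost surely, $\inf_W\|W\cdot x-f\|_\infty\to0$ simultaneously for all $f$ that are continuous in the product topology.

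I do not treat $g\ge1/2$, and I do not determine the exponent in Corollary 2(a) when $\lambda<\rho$. The thresholds $N_0$ are not explicit.

**Method.** As in [1, 8], readouts are built by importance sampling. The difficulty is that the neurons are dependent, and each receives an order-one nonlinear signal from the whole past. Section 2 shows that Monte Carlo averaging still works. Section 3 moves readouts back in time. Section 4 builds local weights that cancel the unwanted recurrent signal, and uses them to multiply bump functions across blocks of lags.

## 2. Monte Carlo averaging in a recurrent network

### Conventions

Put $\Lambda=\log N$, and take $N$ large. Constants $c,C$ may depend on all fixed parameters. Constants $C_0$ depend only on $d,g,\gamma,\beta$. Both kinds may change from line to line.

Adapting notation from random matrix theory, write $X\prec Y$ or $X=O_\prec(Y)$ if for every $D$ there is $C(D)$ such that
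$$\mathbb P(|X|>\Lambda^{C(D)}Y)\le e^{-\Lambda^D}$$
for all large $N$, uniformly in the indices involved. Only the threshold on $N$ depends on the fixed parameters. This relation survives maxima over $e^{\Lambda^3}$ indices. By Markov's inequality, it follows from moment bounds $\|X/Y\|_p\le(p\Lambda)^{O(1)}$ for $2\le p\le\sqrt N$.

Let $\Theta$ be the $N\times(N+d+1)$ standard Gaussian matrix underlying (1), with rows $\theta_i$. Then
$$x(z)=\sigma(\Theta\Phi(z)),\qquad \Phi(z)=\big(gx(\tau z)/\sqrt N,\ \gamma z_0,\ \beta\big).$$
We regard $\mathbb R^N$ as a subspace of $\mathbb R^{N+d+1}$ and put $e_*=(0,\dots,0,1/\beta)$. The symbol $\mathbb E_\theta$ denotes integration over a fresh standard Gaussian row $\theta$.

Fix $r\in(2g,1)$. The convex set $\mathcal K=\{\|\Theta\|\le r\sqrt N/g\}$ has probability at least $1-e^{-cN}$. In the proofs, we define the states for $\Theta\notin\mathcal K$ by using the Frobenius projection of $\Theta$ onto $\mathcal K$. Iterating the state equation gives three deterministic facts:

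- $\Phi(z)\in\mathcal B:=\{\varphi:\langle\varphi,e_*\rangle=1,\ |\varphi|\le C_*\}$, where $C_*=(\gamma\sqrt d+\beta)/(1-r)$.
- $|\Phi(z)-\Phi(z')|\le C\sum_tr^t|z_t-z_t'|$.
- The map $\Theta\mapsto\Phi(z)$ is $C/\sqrt N$-Lipschitz in the Frobenius norm.

The last fact allows us to apply Gaussian concentration, also conditionally on some entries of $\Theta$.

By *the net* we mean the inputs with coordinates in $N^{-2}\mathbb Z$ at lags $t<C\Lambda$ and zero at later lags. It has at most $e^{C\Lambda^2}$ points and approximates $\Phi(Z)$ within $CN^{-2}$. We use it to make estimates uniform in $z$.

### Removing neurons

We use the cavity method of statistical physics. For $I\subset\{1,\dots,N\}$, let $\Phi^I$ be the map obtained after setting the rows and columns of $\Theta$ in $I$ to zero. This operation preserves $\mathcal K$.

**Lemma 5.** For disjoint $I,J$ and $2\le p\le\sqrt N$,
$$\big\||\Phi^I(z)-\Phi^{I\cup J}(z)|\big\|_p\le C\sqrt{p|J|/N}.$$
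Moreover, $\langle\theta_i,\Phi(z)-\Phi^{\{i\}}(z)\rangle\prec N^{-1/2}$.

*Proof.* On $\mathcal K$, iteration gives
$$|\Phi^I(z)-\Phi^{I\cup J}(z)|\le\frac g{\sqrt N}\sum_{t\ge1}r^{t-1}\Big(\sum_{i\in J}\langle\theta_i,\Phi^{I\cup J}(\tau^tz)\rangle^2\Big)^{1/2}.$$
The inner products are conditionally Gaussian with bounded variance. The complement of $\mathcal K$ contributes at most $Ce^{-cN/p}$. This proves the first claim.

For the second, condition on all rows except $\theta_i$. We may assume that the matrix with row $i$ set to zero lies in $\mathcal K$. Force the output of neuron $i$ at lag $t$ to equal a prescribed number $s_t$, with $|s_t|\le C\sqrt N$. Let $\varphi[s]$ be the resulting value of $\Phi(z)$. This family does not depend on $\theta_i$, and
$$|\varphi[s]-\varphi[s']|\le CN^{-1/2}\sum_tr^t|s_t-s_t'|.$$
It therefore has an $N^{-2}$-net of size $e^{C\Lambda^2}$. Gaussian tails and a union bound give, simultaneously for all $s$,
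$$\langle\theta_i,\varphi[s]-\varphi[0]\rangle\prec|\varphi[s]-\varphi[0]|+N^{-1}.$$
On $\mathcal K$ we have $\varphi[0]=\Phi^{\{i\}}(z)$, and $\varphi[s]=\Phi(z)$ when $s_t=x_i(\tau^tz)$. The first claim finishes the proof. ∎

For a function $v(\theta)$, put $\|v\|_*=\sup_{p\ge2}p^{-1/2}(\mathbb E_\theta|v|^p)^{1/p}$.

**Lemma 6.** Let $S$ be a set of $n$ neurons. Let $v(\theta)$ be a function that may depend on the rows outside $S$. Let $\varsigma$ be 1-Lipschitz with $|\varsigma(0)|\le1$, and put $F(\varphi)=\mathbb E_\theta[v(\theta)\varsigma(\langle\theta,\varphi\rangle)]$. Then
$$\frac1n\sum_{i\in S}v(\theta_i)\varsigma(\langle\theta_i,\Phi(z)\rangle)=F(\Phi(z))+O_\prec(\|v\|_*/\sqrt n).$$

*Proof.* Normalize $\|v\|_*=1$, so that $F$ is $C$-Lipschitz. By Lemma 5, it suffices to prove $\sum_{i\in S}\xi_i\prec\sqrt n$, where
$$\xi_i=v(\theta_i)\varsigma(\langle\theta_i,\Phi^{\{i\}}(z)\rangle)-F(\Phi^{\{i\}}(z)).$$
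Let $\mathbb E_J$ integrate out the rows in $J$. We have $\mathbb E_i\xi_i=0$ and $\|\xi_i\|_p\le Cp$. For $l\in S\setminus\{i\}$, replacing $\Phi^{\{i\}}$ by $\Phi^{\{i,l\}}$ gives a variable that does not depend on $\theta_l$. Lemma 5 therefore yields
$$\|\xi_i-\mathbb E_l\xi_i\|_p\le b:=Cp^{3/2}N^{-1/2}.$$

We now use the dyadic argument of Bousquet, Klochkov and Zhivotovskiy [9]. Burkholder's inequality gives $\|\sum D_k\|_p\le p(\sum\|D_k\|_p^2)^{1/2}$ for martingale differences $D_k$ and $p\ge2$.

Pad with zeros so that $n$ is a power of two. Let $I_k(i)$ be the dyadic block of size $2^k$ containing $i$, and put $\xi_i^k=\mathbb E_{I_k(i)\setminus\{i\}}\xi_i$. The difference $\xi_i^k-\xi_i^{k+1}$ is a sum of $2^k$ martingale differences of norm at most $b$. Its norm is thus at most $p2^{k/2}b$.

As $i$ ranges over one block of size $2^k$, these differences are independent and centered given the rows outside the block. Their sum has norm at most $p^22^kb$. At the last level, the variables $\xi_i^{\log_2n}$ are independent and centered given the rows outside $S$. Summing over blocks and levels gives
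$$\Big\|\sum_i\xi_i\Big\|_p\le Cp^2\sqrt n+p^2nb\log_2n\le Cp^4\Lambda\sqrt n .\qquad∎$$

## 3. Moving readouts back in time

In Sections 3–5, $\sigma$ is ReLU. For a set $S$ of neurons, define
$$U_Sv=\frac{2\sqrt N}{g|S|}\big(\langle\theta_i,v\rangle1_{i\in S}\big)_{i\le N}.$$
On $\mathcal K$ we have $\|U_S\|\le CN/|S|$. Since $\mathbb E_\theta[\langle\theta,v\rangle\sigma(\langle\theta,\varphi\rangle)]=\langle v,\varphi\rangle/2$, Lemma 6 gives
$$\langle U_Sv,\Phi(z)\rangle=\langle v,\Phi(\tau z)\rangle+O_\prec(|v|/\sqrt{|S|})\tag{5}$$
whenever $v$ does not depend on the rows in $S$.

Fix an integer $\ell$. Put $q=d\ell$ and $y(z)=(z_0,\dots,z_{\ell-1})\in\mathbb R^q$. Choose disjoint sets $R_1,\dots,R_\ell$ of $\lfloor N/(2\ell)\rfloor$ neurons each. For $0\le t<\ell$, apply $\gamma^{-1}U_{R_t}\cdots U_{R_1}$ to the $d$ input coordinate vectors. Use the results as the rows of a matrix $L$. Then $\|L\|\le C$ on $\mathcal K$, and (5) gives
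$$\sup_z|L\Phi(z)-y(z)|\prec N^{-1/2}.\tag{6}$$

We also need the following estimate, uniformly in $z,z'$:
$$|\Phi(z)-\Phi(z')|\le\gamma\sum_t\rho^t|z_t-z_t'|+O_\prec(N^{-1/2}).\tag{7}$$
To prove it, note that $(\sigma(a)-\sigma(b))^2+(\sigma(-a)-\sigma(-b))^2\le(a-b)^2$. By symmetry of $\theta$,
$$\mathbb E_\theta\big(\sigma(\langle\theta,\varphi\rangle)-\sigma(\langle\theta,\varphi'\rangle)\big)^2\le|\varphi-\varphi'|^2/2.$$
Together with Lemma 5, this shows that $D(z,z')=(\mathbb E|\Phi(z)-\Phi(z')|^2)^{1/2}$ satisfies
$$D(z,z')\le\gamma|z_0-z_0'|+\rho D(\tau z,\tau z')+\Lambda^{O(1)}N^{-1/2}.$$
Iteration, Gaussian concentration and the net give (7).

Later we must move vectors that do depend on the rows in $R_1,\dots,R_\ell$, so (5) will not apply. The next lemma requires only independence from one block of entries.

**Lemma 7.** Let $1\le k\le\ell$ and $P=U_{R_k}\cdots U_{R_1}$. Let $S$ be a set of neurons disjoint from all $R_t$, and let $X$ be the block $R_1\times S$ of $\Theta$. There are random numbers $\alpha_t(z)$, $1\le t\le\Lambda^2$, with
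$$\sum_t|\alpha_t(z)-1_{t=k}|\prec N^{-1/8}$$
and the following property. For every random vector $V$ that is supported on $S$ and does not depend on $X$,
$$\langle PV,\Phi(z)\rangle=\sum_t\alpha_t(z)\langle V,\Phi(\tau^tz)\rangle+O_\prec(|V|/\sqrt N).$$
The numbers $\alpha_t(z)$ do not depend on $V$.

*Proof.* Normalize $|V|=1$. Write $P=Q\Theta$, where $Q$ uses only the coordinates in $R_1$ and does not depend on $X$. Put
$$D_t=\operatorname{diag}1\{\Theta\Phi(\tau^tz)>0\},\qquad J_t=gN^{-1/2}D_1AD_2\cdots AD_t,\qquad a_t=1_{\mathcal K}\operatorname{tr}(Q^\top J_t).$$
On $\mathcal K$ we have $\|Q\|\le CN^{-1/2}$ and $\|J_t\|\le Cr^tN^{-1/2}$. Hence $|a_t|\le Cr^t$. Define $\alpha_t=\mathbb E_Xa_t$.

*Step 1: the expansion.* Condition on the entries outside $X$. Apart from an exponentially unlikely set of conditions, $\mathcal K^c$ has exponentially small conditional probability and $\|Q\|\le CN^{-1/2}$. Almost everywhere on $\mathcal K$, the chain rule gives
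$$\partial\Phi(z)/\partial\Theta_{il}=\sum_{t\ge1}J_te_i\,\Phi_l(\tau^tz).$$
The derivatives are bounded off $\mathcal K$ as well. Gaussian integration by parts in $X$ therefore gives
$$\mathbb E_X\langle Q\Theta V,\Phi(z)\rangle=\sum_{t\ge1}\mathbb E_X\big[a_t\langle V,\Phi(\tau^tz)\rangle\big]+O(e^{-cN}).$$
Each $\langle V,\Phi(\tau^tz)\rangle$ is $C/\sqrt N$-Lipschitz in $X$. So is $\langle Q\Theta V,\Phi(z)\rangle$, once $\Theta$ is replaced by its projection onto $\mathcal K$. These variables thus lie within $O_\prec(N^{-1/2})$ of their conditional means, and have conditional standard deviation $O(N^{-1/2})$. Since $|a_t|\le Cr^t$, the expansion follows, and the terms $t>\Lambda^2$ are negligible.

*Step 2: the coefficients.* Fix $t\le\Lambda^2$ and put $h=N^{-1/4}$. Add an input channel with a fresh standard Gaussian column $\xi$. Use it to add $h\xi$ to the preactivation at lag $t$ and nothing at other lags. Call the resulting feature vector $\Phi_h$. Apply (5) $k$ times to this enlarged network, starting from the new input coordinate, once with the added input and once without. Subtracting gives
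$$\langle Q\xi,\Phi_h-\Phi(z)\rangle=h1_{t=k}+O_\prec(N^{-1/2}).\tag{8}$$

We linearize the left side. Apply Lemma 6 with $v=1$ and $\varsigma(s)=(2u-|s|)_+$. Since $|\varphi|\ge\beta$ on $\mathcal B$, the fraction of preactivations in $[-u,u]$ at any given lag is at most $Cu+O_\prec(N^{-1/2}/u)$.

Define $p_t=\xi$ and $p_s=AD_{s+1}p_{s+1}$ for $s<t$. Given $\Theta\in\mathcal K$, these vectors are Gaussian with covariance at most the identity, so $|p_s|_\infty\prec1$. Also,
$$|\sigma(a+b)-\sigma(a)-b1_{a>0}|\le|b|1_{|a|\le|b|}.$$
Hence the remainder created by the increment $hp_s$ at lag $s$ has norm $O_\prec(h\sqrt N N^{-1/8})$. Each later step contracts this remainder by $r$. Therefore
$$|\Phi_h-\Phi(z)-hJ_t\xi|\prec hN^{-1/8}.$$

We have $|Q\xi|\prec1$. Since $\|Q^\top J_t\|_F\le CN^{-1/2}$, concentration of Gaussian quadratic forms gives $\langle Q\xi,J_t\xi\rangle=a_t+O_\prec(N^{-1/2})$. Dividing (8) by $h$ yields $a_t-1_{t=k}\prec N^{-1/8}$. As $a_t$ is bounded, Markov's inequality transfers this estimate to $\alpha_t$. ∎

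## 4. Proof of Theorem 1

The block length $\ell\ge3$ will be chosen at the end. It is essential that constants called $C_0$ do not depend on $\ell$.

Set $\delta_t=1$ for $t>T$, and put
$$B=\lceil T/\ell\rceil,\qquad\varepsilon=\delta_0/\Lambda^2,\qquad m=\lceil2\log(1/\varepsilon)\rceil.$$
Condition (4) implies $T\le\Lambda$ and $\delta_0\ge1/N$. Also, $m\to\infty$ as $N\to\infty$.

### 4.1 A partition of unity

Convolve $1_{[-1/2,1/2]}$ with $m$ copies of the uniform density on $[-\frac1{2m},\frac1{2m}]$. Let $\chi$ be the $q$-fold tensor power of the result. Then $\chi$ is nonnegative, $Cm$-Lipschitz and supported in $[-1,1]^q$, and its integer translates sum to one.

Write $\chi(y)=\int\hat\chi(\omega)e^{i\omega\cdot y}d\omega$. Each factor of $\hat\chi$ is bounded by $\min(1,(2m/|\omega_i|)^m)$. With $\Omega=[-6m,6m]^q$, this gives
$$\int|\hat\chi|\le Cm^q,\qquad\int_{\Omega^c}|\hat\chi|\le Cm^qe^{-m}.\tag{9}$$

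For $0\le b<B$, define
$$\Delta_b=1/\lceil1/\delta_{b\ell}\rceil,\qquad K_b=(\Delta_b\mathbb Z\cap[-1,1])^q,\qquad\mathcal J_b=K_b\times\dots\times K_{B-1}.$$
Let $\mathcal J_B$ be a single point and $\chi^B=1$. For $j=(k,j')\in K_b\times\mathcal J_{b+1}$, put
$$\chi_j^b(z)=\chi\big((y(z)-k)/\Delta_b\big)\,\chi_{j'}^{b+1}(\tau^\ell z).$$
The functions $(\chi_j^b)_{j\in\mathcal J_b}$ form a partition of unity on $Z$. Let $z^j$ be the grid point $j$ followed by zeros. On the cell $Z_j=\{\chi_j^b\ne0\}$, for every $t\ge0$,
$$|z_t-z_t^j|_\infty\le\delta_{b\ell+t}\le2\lambda^{-t}\Delta_b.\tag{10}$$
The number of cells satisfies
$$M:=|\mathcal J_0|\le C^T\prod_{t<T}\delta_t^{-d}.\tag{11}$$

We will find a number $\Gamma=\varepsilon^{-C_0}\Lambda^C$ such that the construction works whenever
$$N\ge M\varepsilon^{-2q-2}\Gamma^{2B+2}.\tag{12}$$
All smallness conditions below follow from (12) when the two exponents in $\Gamma$ are large enough.

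### 4.2 Working neurons and the core

Outside $R_1\cup\dots\cup R_\ell$, choose disjoint sets $S_0,\dots,S_B,S_0',\dots,S_{B-1}'$, each of size $n=\lfloor N\varepsilon^6\Lambda^{-C_1}\rfloor$. By (12), $n\ge M$. Let $I$ be the union of these sets. The *core* is the submatrix of $\Theta$ with rows and columns outside $I$. It determines $L$ and $\Phi^\circ:=\Phi^I$.

Take $C_1$ large. By Lemma 5, (6) and (7), the following hold for all $z,z'$, outside an event of probability $e^{-\Lambda^4}$:
$$|\Phi(z)-\Phi^\circ(z)|\le\varepsilon^3,\tag{13}$$
$$\|L\|\le C,\qquad|L\Phi^\circ(z)-y(z)|\le C\varepsilon^3,\qquad|\Phi^\circ(z)-\Phi^\circ(z')|\le\gamma\sum_t\rho^t|z_t-z_t'|+3\varepsilon^3.\tag{14}$$
The event (14) depends only on the core.

### 4.3 Local weights

**Lemma 8.** Assume (14), and fix $b<B$. There are $H=\varepsilon^{-C_0}$ and real functions $a_j(\theta)$, $j=(k,j')\in\mathcal J_b$, which are determined by the core and do not depend on the coordinates of $\theta$ in $I$, such that the following hold.

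1. We have $|a_j|\le H$, and $\mathbb E_\theta(\sum_kc_ka_{k,j'})^2\le H^2|c|^2$ for all $c$ and $j'$.
2. Put $G_j(\varphi)=\mathbb E_\theta[a_j(\theta)1_{\langle\theta,\varphi\rangle>0}]$. Let $\varphi\in\mathcal B$ satisfy $|\varphi-\Phi^\circ(z)|\le\varepsilon^3$. Then $\sum_k|G_{k,j'}(\varphi)|\le1+\varepsilon$ for every $j'$. If $\chi_{j'}^{b+1}(\tau^\ell z)\ne0$, then also
$$\sum_k\big|G_{k,j'}(\varphi)-\chi((y(z)-k)/\Delta_b)\big|\le\varepsilon.$$

*Proof.* Write $\Delta=\Delta_b$, $y=y(z)$ and $\varphi_j=\Phi^\circ(z^j)$. Note that $\Delta\ge\varepsilon$.

*Step 1: reducing the variance on a cell.* Let $\kappa\in(0,1/2]$ be a constant, to be fixed in Step 3. By (10) and $\rho<\lambda$, the cell $Z_j$ has diameter at most $C\Delta$ in the metric $\gamma\sum_t\rho^t|z_t-z_t'|$. For the same reason, it has a $\kappa\Delta$-net whose size is bounded independently of $N,T,\delta,j$.

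Let $E_j$ be the span of $e_*$, $\varphi_j$, the rows of $L$, and the images of this net under $\Phi^\circ$. Its dimension is bounded, and its vectors vanish on $I$. Let $\Sigma_j$ act as $\kappa^2$ on $E_j$ and as the identity on $E_j^\perp$. If $z\in Z_j$ and $\varphi$ is as in part 2, then (14) gives
$$|\Sigma_j^{1/2}(\varphi-\varphi_j)|\le\kappa|\varphi-\varphi_j|+\operatorname{dist}(\varphi,E_j)\le C_2\kappa\Delta\tag{15}$$
for large $N$, with $C_2$ independent of $\kappa$.

*Step 2: two scalar constructions.* Define
$$\pi(s)=\mathbb P(\mathrm{Bin}(8m,s)\ge m)=\sum_{l=m}^{8m}p_ls^l.$$
Then $0\le\pi\le1$ on $[0,1]$ and $\sum|p_l|\le3^{8m}$. Hoeffding's inequality gives $\pi(s)\ge1-e^{-m}$ for $s\ge1/2$.

Put $K=6C_*\sqrt m$. For $u>0$, let $\mu_u$ be the complex measure with density $iue^{-iut}$ on $[-K,K]$ and an atom of mass $e^{-iuK}$ at $K$. Then
$$\int1_{s+t>0}\,\mu_u(dt)=e^{ius}\qquad(|s|<K).\tag{16}$$

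*Step 3: definition and size.* Put $u_l=\sqrt l/(C_2\kappa\Delta)$. Fix $\kappa$ so small that $|L^\top\omega|/(\Delta u_l)\le\sqrt m$ for all $\omega\in\Omega$ and $l\ge m$. Let
$$\theta^{l,\omega}\sim\mathcal N\big(L^\top\omega/(\Delta u_l),\,\Sigma_j\big).$$
Define $a_j$ by requiring, for all bounded real test functions $F$,
$$\mathbb E_\theta[a_jF]=\operatorname{Re}\sum_lp_l\int_\Omega\hat\chi(\omega)\int\mathbb E\Big[e^{-iu_l\langle\theta^{l,\omega},\varphi_j\rangle}F(\theta^{l,\omega}+te_*)\Big]\mu_{u_l}(dt)\,d\omega.\tag{17}$$
The mixing measure in $(l,\omega,t)$ has total variation at most $3^{8m}Cm^{q+1}/\varepsilon\le e^{10m}$.

Each component is a phase times a Gaussian law $\mathcal N(v,\Sigma_j)$, with $v\in E_j$ and $|v|\le C_0\sqrt m$. The density of this law relative to the standard Gaussian is at most $\kappa^{-\dim E_j}e^{|v|^2}$. Both the density and the phase depend only on the projection of $\theta$ onto $E_j$. Thus $a_j$ does not depend on the coordinates in $I$, and $|a_j|\le e^{C_0m}$ for large $N$.

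*Step 4: the response near $k$.* The Gaussian variable $\langle\theta^{l,\omega},\varphi\rangle$ has mean at most $C_*\sqrt m$ in absolute value and variance at most $C_*^2$. It leaves $(-K,K)$ with probability at most $2e^{-12m}$. Insert (16) into (17) and evaluate the Gaussian characteristic function. This gives
$$G_j(\varphi)=\pi(s_j)\operatorname{Re}\int_\Omega\hat\chi(\omega)e^{i\omega\cdot L(\varphi-\varphi_j)/\Delta}d\omega+O(e^{-m}),$$
where
$$s_j=\exp\Big(-\frac{|\Sigma_j^{1/2}(\varphi-\varphi_j)|^2}{2C_2^2\kappa^2\Delta^2}\Big).$$
By (14), $L(\varphi-\varphi_j)=y-k+O(\varepsilon^3)$. Together with (9), this yields
$$G_j(\varphi)=\pi(s_j)\,\chi((y-k)/\Delta)+O(m^q\varepsilon^2).\tag{18}$$
If $z\in Z_j$, then (15) gives $s_j\ge e^{-1/2}$, so $\pi(s_j)\ge1-e^{-m}$.

*Step 5: the response far from $k$.* Since $\varphi$ and $\varphi_j$ are bounded and have the same last coordinate, $\operatorname{dist}(\varphi_j,\mathbb R\varphi)\ge c|\varphi_j-\varphi|$. Applying $L$, we get
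$$\operatorname{dist}(\varphi_j,\mathbb R\varphi)\ge c|y-k|\qquad\text{if }|y-k|\ge\Delta.\tag{19}$$
Each Gaussian in (17) contains an independent isotropic summand of variance $\kappa^2$. Integrating that summand over $\varphi^\perp$ leaves the indicator $1_{\langle\theta,\varphi\rangle>0}$ unchanged. It produces the factor $\exp(-\kappa^2u_l^2\operatorname{dist}(\varphi_j,\mathbb R\varphi)^2/2)$. Hence
$$|G_j(\varphi)|\le\exp\big(10m-cm|y-k|^2/\Delta^2\big)\qquad\text{if }|y-k|\ge\Delta.$$
For a large constant $C$, the sum of these bounds over $|y-k|\ge C\Delta$ is at most $e^{-m}$. Only boundedly many $k$ remain. Summing (18) over them proves part 2.

*Step 6: near orthogonality.* Let $j=(k,j')$ and $\tilde j=(\tilde k,j')$ with $k\ne\tilde k$. Consider one component of $a_j$ and one of $a_{\tilde j}$. The product of their two densities with the standard Gaussian measure is a multiple, at most $e^{C_0m}$, of a Gaussian law. Its covariance is $(\Sigma_j^{-1}+\Sigma_{\tilde j}^{-1}-\mathrm{Id})^{-1}\succeq\frac{\kappa^2}2\mathrm{Id}$.

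The phases have frequency $u_l\varphi_j\pm u_{\tilde l}\varphi_{\tilde j}$. By (19), this vector has length at least $cu_m|k-\tilde k|$. Therefore
$$|\mathbb E_\theta a_ja_{\tilde j}|\le e^{C_0m}\exp\big(-cm|k-\tilde k|^2/\Delta^2\big).$$
The absolute row sums of this Gram matrix are at most $e^{C_0m}\le\varepsilon^{-C_0}$, after increasing $C_0$. This proves part 1. ∎

If (14) fails, set $a_j=0$.

### 4.4 Induction over blocks

Put $\Gamma_b=\Gamma^{B-b+1}$. For $b=B,\dots,0$, we construct a matrix $V_b$ and random vectors $\psi_b(z)\in\mathbb R^{\mathcal J_b}$. The columns of $V_b$ are indexed by $\mathcal J_b$ and supported on $S_b$.

We show that for every $z$ and every core-measurable $c\in\mathbb R^{\mathcal J_b}$, outside an event of probability at most $\mathsf p_b$,
$$\|V_b\|\le\Gamma_b,\qquad\|\psi_b(z)-\chi^b(\tau z)\|_1\le10(B-b)\varepsilon,\tag{20}$$
$$|\langle c,V_b^\top\Phi(z)-\psi_b(z)\rangle|\le\varepsilon^{-q}\Gamma_b|c|/\sqrt N.\tag{21}$$
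We use every $\prec$ estimate with $D=4$ and bound $\mathsf p_b$ afterwards.

Start with $V_B=U_{S_B}e_*$ and $\psi_B=1$. Then (20) and (21) follow from (5).

Given $V_{b+1}$, put $P=U_{R_{\ell-2}}\cdots U_{R_1}$ and define
$$Y=U_{S_b'}PV_{b+1},\qquad\mathbf v_{k,j'}(\theta)=a_{k,j'}(\theta)\langle\theta,Y_{j'}\rangle,$$
where $Y_{j'}$ is column $j'$ of $Y$. Let row $i\in S_b$ of $V_b$ be $\frac{\sqrt N}{gn}\mathbf v(\theta_i)^\top$, and let its other rows be zero.

By induction, $V_b$ depends only on:

- the core;
- the rows in $S_{b'}$ and $S_{b'}'$ with $b'\ge b$;
- the blocks $R_1\times S_{b'}$ with $b'>b$.

In particular, $V_{b+1}$ does not depend on the block $R_1\times S_{b+1}$. Likewise, $PV_{b+1}$ does not depend on the rows in $S_b'$, and $\mathbf v$ does not depend on the rows in $S_b$. These are the independence hypotheses needed below.

*Step 1: the delayed readout.* Take the coefficients of Lemma 7 for $S=S_{b+1}$ and $k=\ell-2$. By (12), $\sum_t|\alpha_t-1_{t=\ell-2}|\le\varepsilon$. Define
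$$\tilde\psi(z)=\sum_t\alpha_t(\tau z)\psi_{b+1}(\tau^{t+1}z),\qquad\mathbf e(z)=Y^\top\Phi(z)-\tilde\psi(z).$$
Put $\Gamma'=\Lambda^C(N/n)\Gamma_{b+1}$. Equation (5), Lemma 7 and the induction hypothesis give
$$\|Y\|\le\Gamma',\qquad\|\tilde\psi(z)-\chi^{b+1}(\tau^\ell z)\|_1\le(10(B-b-1)+2)\varepsilon,\tag{22}$$
and, for every core-measurable $c'$,
$$|\langle c',\mathbf e(z)\rangle|\le\varepsilon^{-q}\Gamma'|c'|/\sqrt N.\tag{23}$$

*Step 2: the norm of $V_b$.* Write $\langle c,\mathbf v(\theta)\rangle=\langle\theta,Y\bar a\rangle$, where $\bar a_{j'}=\sum_kc_{k,j'}a_{k,j'}(\theta)$. Given the coordinates of $\theta$ outside $I$, this variable is centered Gaussian. Lemma 8(1) and $|K_b|\le\varepsilon^{-q}$ give
$$\mathbb E_\theta\langle c,\mathbf v\rangle^2\le H^2\|Y\|^2|c|^2,\qquad\|\langle c,\mathbf v\rangle\|_*\le\varepsilon^{-q}H\|Y\||c|.\tag{24}$$
Also, $|\mathbf v(\theta_i)|^2\prec MH^2\|Y\|^2$.

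We use the matrix Chernoff inequality [10] in the following form. For independent positive semidefinite matrices $X_i$ of dimension at most $M$ and norm at most $a$,
$$\mathbb P\Big(\Big\|\sum X_i\Big\|\ge u\Big)\le M2^{-u/a}\qquad\text{if }u\ge6\Big\|\sum\mathbb EX_i\Big\|.$$
Condition on the rows outside $S_b$. Apply the inequality to $\mathbf v(\theta_i)\mathbf v(\theta_i)^\top$, set to zero when its norm exceeds $\Lambda^CMH^2\|Y\|^2$. Since $n\ge M$, we obtain
$$\|V_b\|\le\Lambda^C\sqrt{N/n}\,H\Gamma'.\tag{25}$$

*Step 3: the signal.* Put $z'=\tau z$ and $G_j=G_j(\Phi(z'))$. Gaussian integration by parts in the coordinates $S_b'$ gives the exact product formula
$$\mathbb E_\theta[\mathbf v_j(\theta)\sigma(\langle\theta,\varphi\rangle)]=G_j(\varphi)\langle Y_{j'},\varphi\rangle.\tag{26}$$
Accordingly, define $\psi_b(z)_j=G_j\tilde\psi_{j'}(z')$. By (13), Lemma 8(2) and (22),
$$\|\psi_b(z)-\chi^b(z')\|_1\le(1+\varepsilon)(10(B-b-1)+2)\varepsilon+\varepsilon\le10(B-b)\varepsilon.$$
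Here we used $10B\varepsilon\le1$.

*Step 4: the error.* We have $V_b^\top\Phi(z)=\frac1n\sum_{i\in S_b}\mathbf v(\theta_i)x_i(z')$. Lemma 6, (24) and (26) give
$$\langle c,V_b^\top\Phi(z)-\psi_b(z)\rangle=\sum_jc_jG_j\mathbf e_{j'}(z')+O_\prec(\varepsilon^{-q}H\|Y\||c|/\sqrt n).\tag{27}$$
The numbers $G_j$ are not core-measurable, so (23) does not apply directly. Let $\bar G_j$ be the conditional mean of $G_j$ given the core.

Two Gaussian half-spaces differ with probability equal to the angle between their normals divided by $\pi$. Thus $G_j(\cdot)$ is $CH$-Lipschitz on $\mathcal B$. Conditional Gaussian concentration and (12) give
$$\max_j|G_j-\bar G_j|\le\Lambda^CH/\sqrt N\le M^{-1/2}.$$
The vector $\bar c_{j'}=\sum_kc_{k,j'}\bar G_{k,j'}$ is core-measurable. Lemma 8(2) and the last display give $(\sum_k\bar G_{k,j'}^2)^{1/2}\le3$, so $|\bar c|\le3|c|$. Apply (23) to $\bar c$ and to all coordinate vectors:
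$$\Big|\sum_jc_jG_j\mathbf e_{j'}\Big|\le|\langle\bar c,\mathbf e\rangle|+M^{-1/2}\|c\|_1\|\mathbf e\|_\infty\le4\varepsilon^{-q}\Gamma'|c|/\sqrt N.$$
Together with (25) and (27), this closes the induction as soon as $\Gamma\ge\Lambda^C(N/n)^{3/2}H$. Since $N/n\le2\varepsilon^{-6}\Lambda^{C_1}$, we can take $\Gamma=\varepsilon^{-C_0}\Lambda^C$ with $C_0$ independent of $\ell$.

*Step 5: probabilities.* Each step uses the induction hypothesis for at most $(M+1)\Lambda^2\le N^2$ pairs of a vector and an input. It uses at most $N^2$ further estimates. Hence $\mathsf p_b\le N^2(\mathsf p_{b+1}+e^{-\Lambda^4})$. Since $B\le\Lambda$, we get $\mathsf p_0\le e^{-\Lambda^4/2}$.

### 4.5 Conclusion

Put $c_j=f(z^j)$ for $j\in\mathcal J_0$, and $W=gN^{-1/2}V_0c$. Then $|c|\le\sqrt M$, and (12) gives $|W|\le1$.

We have $W\cdot x(\tau z)=\langle c,V_0^\top\Phi(z)\rangle$, and $\tau$ is onto. By (10), (12), (20), (21) and a union bound, with probability at least $1-e^{-\Lambda^2}$, every point $z$ of the net satisfies
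$$|W\cdot x(z)-f(z)|\le\operatorname{osc}_\delta f+11B\varepsilon\le\operatorname{osc}_\delta f+\delta_0/2.$$
Passing from the net to an arbitrary input adds at most $\operatorname{osc}_\delta f+CN^{-3/2}\le\operatorname{osc}_\delta f+\delta_0/2$.

It remains to check (12). By (11), its right side is at most
$$\Lambda^{CT}\,\delta_0^{-2C_0T/\ell-C}\prod_{t<T}\delta_t^{-d}.$$
Choose $\ell\ge\max(3,2C_0/\eta)$. Then (4) implies (12). ∎

## 5. Proof of Corollary 2

**Upper bounds.** On the exceptional event of Theorem 1, use $W=0$. This contributes at most $e^{-\Lambda^2}$.

For (a), fix $\lambda'\in(\lambda,1)$, and put $s=\log(1/\lambda')$ and $\delta_t=(\lambda')^{T-t}$. Then $2\operatorname{osc}_\delta f+\delta_0\le Ce^{-sT}$. The logarithm of the right side of (4) is
$$(d/2+\eta)sT^2+O(T\log\Lambda).$$
Thus $T=\lfloor\sqrt{2\Lambda/((d+3\eta)s)}\rfloor$ is admissible for large $N$. Let $N\to\infty$, then $\eta\downarrow0$ and $\lambda'\downarrow\lambda$.

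For (b), fix any $\lambda\in(\rho,1)$ and put $\delta_t=\max(T^{-a},\lambda^{T-t})$. Then $2\operatorname{osc}_\delta f+\delta_0\le CT^{1-a}$. Condition (4) holds for $T=\lfloor c\Lambda/\log\Lambda\rfloor$.

**Lower bounds.** We use the classical packing argument. Suppose that $M\ge2N$ inputs are $2\epsilon$-separated in the metric $\sum w_t|z_t-z_t'|$, with $\epsilon\le1$. Every assignment of values $\pm\epsilon$ to them extends to a $w$-Lipschitz function bounded by one.

Fix a subspace of $\mathbb R^M$ of dimension at most $N$. For uniformly random signs, the mean squared Euclidean distance of the assignment from this subspace is at least $\epsilon^2(M-N)\ge\epsilon^2M/2$. The distance in the maximum norm therefore has second moment at least $\epsilon^2/2$. It never exceeds $\epsilon$, so its mean is at least $\epsilon/2$. By Fubini's theorem, for any random subspace some fixed assignment has expected error at least $\epsilon/2$.

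For (a), use a grid of spacing $\lambda^{T-t}$ at each lag $t<T$. It has at least $\lambda^{-dT^2/2}$ points and is $\lambda^T$-separated. Take $T=\lceil\sqrt{2\log(2N)/(d\log(1/\lambda))}\rceil$.

For (b), the Gilbert–Varshamov bound gives $e^{cT}$ sign sequences of length $T$ at pairwise Hamming distance at least $T/4$. Placed in one input channel, they are $cT^{1-a}$-separated. Take $T=\lceil C\Lambda\rceil$. ∎

## 6. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Take $\ell=T+1$ in (6). Truncating the input and the measure produces the last two error terms. It remains to approximate
$$f_R(z)=\operatorname{Re}\int_{|\omega|\le R}e^{i\omega\cdot y(z)}\nu(d\omega).$$

Choose a set $S$ of $\lfloor N\Lambda^{-C}\rfloor$ neurons outside the $R_t$. By Lemma 5, a large absolute exponent $C$ ensures $\sup_z|\Phi(z)-\Phi^S(z)|\le1/\Lambda$ outside an event of probability $e^{-\Lambda^3}$. We may assume $\|L\|\le C$.

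The set $\Phi^S(Z)$ has covering numbers at most $\exp(C\log^2(2/s))$ at scales $s\le1$. Dudley's entropy bound therefore gives $\mathbb E_\theta\sup_z|\langle\theta,\Phi^S(z)\rangle|\le C$. For a constant $K$ independent of $N$, the set
$$\mathcal O=\Big\{\theta:\ \sup_z|\langle\theta,\Phi^S(z)\rangle|\le K,\ |L\theta|\le K,\ |\langle\theta,e_*\rangle|\le K\Big\}$$
thus has Gaussian measure at least $1/2$. Let $\theta'$ be a fresh Gaussian row conditioned on $\mathcal O$. For $\varphi=\Phi(z)$, the probability that $|\langle\theta',\varphi\rangle|>K+1$ is at most $4e^{-\Lambda^2/2}$.

Choose a smooth periodic function that has mean zero and equals one on $[-K-1,K+1]$. Write it as $\sum_{l\ne0}p_le^{ilus}$, so that $\sum l^2|p_l|<\infty$. For a large constant $K'$, let $F_l(s)$ be $e^{ilus}$ times a fixed smooth cutoff equal to one on $[-K',K']$. Then, for $|\omega|\le R$,
$$\sum_{l\ne0}p_l\,\mathbb E\,F_l\Big(\Big\langle\theta'+\frac{L^\top\omega}{lu},\varphi\Big\rangle\Big)=e^{i\omega\cdot L\varphi}+O(e^{-\Lambda^2/2}).$$

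We have $F_l(s)=\int\sigma(s-t)F_l''(t)\,dt$ and $\int|F_l''|\le Cl^2$. So the left side is a mixture, of bounded total variation, of the quantities $\mathbb E\,\sigma(\langle\theta'+v,\varphi\rangle)$. Here $v=L^\top\omega/(lu)-te_*$, with $t$ bounded.

Relative to the standard Gaussian, the density of $\theta'+v$ at a point $\vartheta+v$ is at most $2\cdot1_{\mathcal O}(\vartheta)e^{\langle\vartheta,v\rangle+|v|^2/2}\le C$. Integrating against $\nu$ and using (6), we obtain a real function $a(\theta)$ with $|a|\le C\|\nu\|$ and
$$\big|\mathbb E_\theta[a(\theta)\sigma(\langle\theta,\Phi(z)\rangle)]-f_R(z)\big|\le\|\nu\|\Lambda^{O(1)}N^{-1/2}.$$
The function $a$ does not depend on the rows in $S$. Put $W_i=a(\theta_i)1_{i\in S}/|S|$. Lemma 6 and the net finish the proof. For $N\ge N_0$, one extra factor $\Lambda$ absorbs all constants that depend on $T$ and $R$. ∎

### Proof of Theorem 4

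By the Stone–Weierstrass theorem, the functions $\exp(i\sum_{t\le T}\omega_t\cdot z_t)$ with rational $\omega$ span a dense subspace of $C(Z;\mathbb C)$. By the Borel–Cantelli lemma, it suffices to approximate each of them to each fixed accuracy, with failure probability summable in $N$. We treat real and imaginary parts separately. For ReLU, Theorem 3 does this. So let $\sigma$ be bounded, nondecreasing and nonconstant.

*Claim.* For all $R,\epsilon>0$ there is $K$, independent of $N$, with the following property. For each $|v|\le R$ there is a function $a_v$, measurable in $v$, with $|a_v|\le K$ and
$$\sup_{\varphi\in\mathcal B}\big|\mathbb E_\theta[a_v(\theta)\sigma(\langle\theta,\varphi\rangle)]-e^{i\langle v,\varphi\rangle}\big|\le\epsilon.$$

The function $\sigma_1=\sigma(\cdot+1)-\sigma$ is integrable with positive integral. For small $u>0$, the number $c_u=\int\sigma_1(t)e^{-iut}dt$ is therefore nonzero, and
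$$c_u^{-1}\int\mathbb E_\theta\,\sigma_1(\langle\theta+v/u+te_*,\varphi\rangle)\,e^{-iut}dt=e^{-u^2|\varphi|^2/2}e^{i\langle v,\varphi\rangle}.$$
First fix $u$ small. Then restrict $t$ to a large bounded interval. The resulting error is uniformly small, because the Gaussian variables $\langle\theta+v/u,\varphi\rangle$ have bounded means and variances.

What remains is a bounded mixture of bounded shifts $v'$ of $\theta$. Their densities $e^{\langle\theta,v'\rangle-|v'|^2/2}$ are bounded in $L^4$, independently of $N$. Truncating the mixed density at a large height proves the claim.

Since $s^{-1}\sin(s\langle v,\varphi\rangle)\to\langle v,\varphi\rangle$ uniformly as $s\to0$, the claim also holds with $\langle v,\varphi\rangle$ in place of the exponential.

Now choose $T+1$ disjoint sets of $\lfloor N/(T+1)\rfloor$ neurons. Let $S$ be one of them, and let $v$ be bounded and independent of the rows in $S$. Take $a_v$ from the linear version of the claim, and put
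$$v'=\frac{\sqrt N}{g|S|}\big(a_v(\theta_i)1_{i\in S}\big)_i.$$
This vector is bounded independently of $N$. By Lemma 6 and the net,
$$\sup_z|\langle v',\Phi(z)\rangle-\langle v,\Phi(\tau z)\rangle|\le2\epsilon$$
outside an event of probability $e^{-\Lambda^2}$, for large $N$.

Start with the vector that reads $\omega_T\cdot z_0$. For $t=T-1,\dots,0$, apply this step on a fresh set of neurons and add the vector that reads $\omega_t\cdot z_0$. The result is a bounded vector $v$ such that $\langle v,\Phi(z)\rangle$ is uniformly within $2T\epsilon$ of $\sum_{t\le T}\omega_t\cdot z_t$.

Finally, apply the exponential version of the claim and Lemma 6 on the last set. This gives a readout with uniform error at most $2(T+1)\epsilon$. The failure probability is at most $(T+1)e^{-\Lambda^2}$, which is summable. ∎
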